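# The countable subgroups of βℕ

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a countable group embeds in the smallest ideal of $(\beta\mathbb N,+)$ if and only if it is free or is the direct product of $\mathbb Z$ and a free group. In particular, the centre of $q+\beta\mathbb N+q$ is $\mathbb Z+q$ for every minimal idempotent $q$, which answers a question of Hindman and Strauss. We also prove that every subgroup of $\beta\mathbb N$ has homological dimension at most one modulo a central subgroup that is trivial or infinite cyclic. This determines the finitely presented subgroups of $\beta\mathbb N$. Under the continuum hypothesis, the same condition characterizes all of its countable subgroups.

## 1. Introduction

Let $G$ be a countably infinite discrete group. Let $\beta G$ be its Stone–Čech semigroup, $G^*=\beta G\setminus G$, and $K(\beta G)$ the smallest ideal. For an idempotent $q$, let $H_q$ be the largest subgroup of $\beta G$ with identity $q$. If $q\in K(\beta G)$, then $H_q=q(\beta G)q$, and this group is isomorphic to the automorphism group of the universal minimal flow of $G$.

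Which groups embed algebraically in $\beta\mathbb N$? The best previous results are the following.

* Hindman and Pym [9] proved that the maximal groups of $K(\beta\mathbb N)$ contain free groups of rank $2^{\mathfrak c}$. Since $\mathbb Z+q$ is central in $H_q$, both $F$ and $\mathbb Z\times F$ occur for every countable free group $F$.
* Zelenyuk [17] proved that $\beta\mathbb N$ has no nontrivial finite subgroup. Protasov [15] described the finite subgroups of $\beta G$.
* Hindman and Strauss [11] studied the centre of $H_q$ for $q\in K(\beta\mathbb N)$ and left open whether it equals $\mathbb Z+q$.

As far as I know, torsion-freeness was the only known restriction on a countable subgroup, and the cases of $\mathbb Z^3$ and $\mathbb Q$ were undecided.

Write $\operatorname{hd}\Gamma\le1$ if $H_2(\Gamma,B)=0$ for every $\mathbb Z\Gamma$-module $B$. Locally free groups have this property. Let $\Delta$ be the subgroup of elements of $G$ with finite conjugacy class. Thus $\Delta=G$ when $G$ is abelian.

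**Theorem A.** *Let $G$ be any countably infinite group and $q\in K(\beta G)$ an idempotent. Then $\Delta q$ is normal in $H_q$, and every countable subgroup of $H_q/\Delta q$ is free.*

**Theorem B.** *Let $G$ be a countably infinite abelian group and $q\in G^*$ any idempotent. Then $\operatorname{hd}(H_q/Gq)\le1$.*

These are theorems of ZFC. The converse of Theorem B uses Martin's axiom for countable posets, $\mathrm{MA}_{\rm ctble}$: in a countable poset, any family of fewer than $\mathfrak c$ dense sets is met by a filter. This axiom follows from the continuum hypothesis.

**Theorem C** ($\mathrm{MA}_{\rm ctble}$). *Let $G$ be a countably infinite abelian group. A countable group $L$ embeds in $G^*$ if and only if it has a central subgroup $A$, isomorphic to a subgroup of $G$, with $\operatorname{hd}(L/A)\le1$.*

**Corollary D.**

1. *A countable group embeds in $K(\beta\mathbb N)$ if and only if it is isomorphic to $F$ or $\mathbb Z\times F$ with $F$ free.*
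2. *For every idempotent $q\in K(\beta\mathbb N)$, the centre of $q+\beta\mathbb N+q$ is $\mathbb Z+q$.*
3. *A finitely presented group embeds in $\beta\mathbb N$ if and only if it is isomorphic to $F_n$ or $\mathbb Z\times F_n$, where $F_n$ is free of finite rank $n\geq0$. In particular, $\mathbb Z^3$ does not embed.*
4. *Under $\mathrm{MA}_{\rm ctble}$, a countable group $L$ embeds in $\beta\mathbb N$ if and only if $\operatorname{hd}(L/A)\le1$ for some trivial or infinite cyclic central subgroup $A$. In particular, $\mathbb Q$ then embeds in $\beta\mathbb N$, although it does not embed in $K(\beta\mathbb N)$.*

**Method.** One ingredient, a sparse multiplier, parallels an idea of Dales, Strauss, Zelenyuk and Zelenyuk [2, Theorems 4.7 and 5.1]. They multiply by an ultrafilter $u$ on a sparse set so that products become uniquely readable words modulo $G$. Their argument needs right cancellable elements, and no subgroup of $G^*$ contains one.

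We instead arrange unique readability on the countable orbit $G\Lambda$ of a subgroup $\Lambda$, using a variant of Zelenyuk's local homomorphisms [18]. We can then substitute continuous maps for the letters. The sparse multiplier $u$ becomes an operator that we can prescribe, and in the smallest ideal its effect can be undone. This forces a free presentation of $\Lambda/\Delta q$ to split. Other borrowed ideas are credited where they appear.

## 2. Preliminaries

We write groups multiplicatively until Section 7. In $\beta G$, all right translations are continuous, and so are left translations by elements of $G$. For a map $\varphi$ from $G$ to a compact Hausdorff space,
$$\lim_{g\to zz'}\varphi(g)=\lim_{g\to z}\lim_{g'\to z'}\varphi(gg').$$
We use the following standard facts.

* Every nonempty closed subsemigroup of $\beta G$ contains an idempotent. If $q\in K(\beta G)$, then $\overline{Gx}=(\beta G)x=(\beta G)q$ for all $x\in(\beta G)q$. See [10].
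* $G$ acts freely on $\beta G$ [4].
* The fixed-point set of a homeomorphism of a compact Hausdorff extremally disconnected space is clopen [5].
* A compact Hausdorff group with separately continuous multiplication is a topological group [3].

**Lemma 2.1.** *Let $q\in G^*$ be an idempotent and $M=(\beta G)q$. Suppose that $G$ is abelian or that $q\in K(\beta G)$.*

(a) *The map $g\mapsto gq$ is an isomorphism from $\Delta$ onto a normal subgroup of $H_q$. This subgroup is central if $G$ is abelian.*

(b) *For $g\in\Delta$, the set $M_g=M\cap\overline{C_G(g)}$ is a clopen neighbourhood of $q$ in $M$, and $gx(gq)^{-1}=x$ for $x\in M_g$.*

(c) *If $g\in G$ and $gq\in H_q$, then $g\in\Delta$.*

*Proof.* Let $g\in\Delta$. Its centralizer $C$ has finite index. An idempotent maps to the identity in every finite quotient of $G$, so $q\in\overline C$. By continuity, $gx=xg$ for $x\in\overline C$. Hence $g\mapsto gq$ is a homomorphism into $H_q$, and (b) holds. The homomorphism is injective because $G$ acts freely.

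Each $h\in H_q$ lies in $\overline{kC}$ for some $k\in G$. By continuity, $hg=g'h$ with $g'=kgk^{-1}$. Thus $h(gq)=(g'q)h$, which proves (a).

For (c), we may assume $q\in K(\beta G)$. Put $h=gq$. The space $M$ is a retract of $\beta G$, so it is extremally disconnected. The homeomorphism $x\mapsto gxh^{-1}$ of $M$ fixes $q$, and hence fixes pointwise an open set $V\ni q$. If $k\in G$ and $kq\in V$, then $gkq=kh=kgq$, so $k\in C_G(g)$. Finitely many $G$-translates of $V$ cover $M$. Therefore $C_G(g)$ has finite index. ∎

The condition $\operatorname{hd}\le1$ passes to subgroups and directed unions. Since the circle group $\mathbb T$ is divisible,
$$H^2(\Gamma,\operatorname{Hom}(B,\mathbb T))\cong\operatorname{Hom}(H_2(\Gamma,B),\mathbb T).\tag{1}$$
See [1] for these facts and for the classification of extensions by $H^2$.

A *compact extension* of $\Gamma$ is an epimorphism $E\to\Gamma$ whose kernel $N$ is a compact Hausdorff group on which every element of $E$ acts continuously by conjugation. We topologize $E$ as the disjoint union of the cosets of $N$. All translations of $E$ are then continuous.

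**Lemma 2.2.** *Every compact extension of $\Gamma$ splits if and only if $\operatorname{hd}\Gamma\le1$.*

*Proof.* By (1) and Pontryagin duality, $\operatorname{hd}\Gamma\le1$ if and only if every compact extension with abelian kernel splits. Assume this, and let $E\to\Gamma$ be any compact extension, with kernel $N$.

By compactness and Zorn's lemma, there is a minimal subgroup of $E$ that maps onto $\Gamma$ and meets $N$ in a closed set. Replace $E$ by this subgroup. We must show that $N=1$, so suppose otherwise.

Let $P\le N$ be a closed subgroup whose $E$-conjugates are all $N$-conjugates. Its normalizer maps onto $\Gamma$ and meets $N$ in a closed set. By minimality, $P$ is normal in $E$.

If $N$ is connected, its maximal compact connected abelian subgroups are conjugate and cover $N$ [12, Theorem 9.32]. By the preceding paragraph, $N$ is abelian.

If $N$ is disconnected, let $N_0$ be its identity component. Apply the same observation to the preimages of the Sylow subgroups of the nontrivial profinite group $N/N_0$. These Sylow subgroups are normal, so $N/N_0$ is their product. It therefore has a continuous quotient of prime order.

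In either case $N^{(1)}=\overline{[N,N]}$ is a proper subgroup of $N$. The extension $E/N^{(1)}\to\Gamma$ splits. The preimage in $E$ of a complement contradicts minimality. ∎

## 3. Unique readability

Assume the hypotheses of Lemma 2.1. Fix a countable subgroup $\Gamma\le H_q/\Delta q$. Let $\Lambda\le H_q$ be its preimage, which is countable, and write $[\lambda]\in\Gamma$ for the class of $\lambda\in\Lambda$.

The group $\Pi=G\times\Lambda$ acts on $M$ by the homeomorphisms
$$(g,\lambda)\cdot x=gx\lambda^{-1}.$$
Put $Y=\Pi q=G\Lambda$ and $d(g,\lambda)=[\lambda]$. By Lemma 2.1, the stabilizer of $q$ consists of the pairs $(g,gq)$ with $g\in\Delta$. Each such pair lies in $\ker d$ and fixes $M_g$ pointwise.

Choose a countable $\Pi$-invariant Boolean algebra $\mathcal B$ of clopen subsets of $M$ that separates the points of $Y$ and contains every $M_g$. Call the members of $\mathcal B$ containing $q$ *basic*, and list them as $U_1,U_2,\dots$.

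**Lemma 3.1.** *There are elements $\sigma_1,\sigma_2,\ldots\in\Pi$ and a map $\mathbf w$ from $Y$ to the finite words in the alphabet $\mathbb N$ with the following properties.*

(a) *If $\mathbf w(y)=i_1\dots i_r$, then $y=\sigma_{i_1}\cdots\sigma_{i_r}q$.*

(b) *For each $\sigma\in\Pi$ there is a basic $U$ such that $\mathbf w(\sigma y)=\mathbf w(\sigma q)\mathbf w(y)$ for all $y\in U\cap Y$.*

(c) *For each $k$, we have $\sigma_{2k}=(a_k,q)$, where $a_kq\in U_1\cap\dots\cap U_k$ and $\mathbf w(a_kq)$ is the single letter $2k$.*

*Proof.* We choose $\sigma_n$ and basic sets $V_n$ recursively, so that the sets $B_n=\sigma_nV_n$ are pairwise disjoint and
$$V_n\cap B_i=\varnothing\qquad(i\le n).\tag{2}$$
In particular, $q$ lies in no $B_i$. The *shift* is the partial map equal to $\sigma_i^{-1}$ on $B_i$. By (2), the indices of the sets $B_i$ visited under repeated shifts strictly increase.

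At stage $n$, put $B=B_1\cup\dots\cup B_{n-1}$. Any $\sigma$ with $\sigma q\notin B\cup\{q\}$ can serve as $\sigma_n$. Indeed, choose $O\in\mathcal B$ containing $\sigma q$ and missing $B\cup\{q\}$, and put $V_n=\sigma^{-1}O\setminus(O\cup B)$.

Suppose $n=2k$. Since $qq=q$, the set of $a\in G$ with $aq\in(U_1\cap\dots\cap U_k)\setminus B$ belongs to $q$. Choose $a_k\neq1$ in this set and put $\sigma_n=(a_k,q)$.

Suppose $n=2k-1$. Take the $k$th point in a fixed enumeration of $Y$, and apply the shift defined so far for as long as possible. The process stops at some $y'\in Y\setminus B$. If $y'\ne q$, choose $\sigma_n$ with $\sigma_nq=y'$. Otherwise choose any admissible $\sigma_n$, as at an even stage.

At the end, every $y\in Y$ reaches $q$ after finitely many shifts. Let $\mathbf w(y)$ list the indices of the sets visited on the way. This gives (a) and (c).

For (b), let $\mathbf w(\sigma q)=i_1\dots i_r$. The elements $\sigma$ and $\sigma_{i_1}\cdots\sigma_{i_r}$ agree at $q$, so they agree on some $M_g$. Put
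$$U=M_g\cap\bigcap_{j=1}^r(\sigma_{i_j}\cdots\sigma_{i_r})^{-1}B_{i_j}.$$
This set is basic. For $y\in U\cap Y$, the shifts of $\sigma y$ visit $B_{i_1},\dots,B_{i_r}$ and then arrive at $y$. ∎

We now substitute maps for letters. Let $\Omega=\bigsqcup_{\gamma\in\Gamma}\Omega_\gamma$ be a topological disjoint union of nonempty compact Hausdorff spaces. A self-map of $\Omega$ has *degree* $\gamma$ if it sends each $\Omega_\eta$ into $\Omega_{\gamma\eta}$.

Suppose we are given continuous maps $f_n:\Omega\to\Omega$ of degree $d(\sigma_n)$. If $\mathbf w(y)=i_1\dots i_r$, put $f(y)=f_{i_1}\circ\dots\circ f_{i_r}$. By Lemma 3.1(a) and the description of the stabilizer of $q$, the map $f(g\lambda^{-1})$ has degree $[\lambda]$. Define
$$T=\{(z,\lambda)\in\beta G\times\Lambda: z\lambda^{-1}\in U_k\text{ for all }k\},$$
$$\Phi_{(z,\lambda)}(\omega)=\lim_{g\to z}f(g\lambda^{-1})(\omega)\qquad((z,\lambda)\in T).$$
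The limit exists because all its terms lie in one compact piece of $\Omega$. The map $\Phi_{(z,\lambda)}$ has degree $[\lambda]$, but it need not be continuous. The set $T$ contains every pair $(\lambda,\lambda)$, and we abbreviate $\Phi_{(\lambda,\lambda)}$ to $\Phi_\lambda$.

**Lemma 3.2.**

(a) *$T$ is a subsemigroup of $\beta G\times\Lambda$, and $\Phi_{tt'}=\Phi_t\Phi_{t'}$ for $t,t'\in T$.*

(b) *$\Phi_\lambda=\Phi_q$ for $\lambda\in\Delta q$.*

(c) *A continuous self-map of $\Omega$ that commutes with every $f_n$ commutes with every $\Phi_t$.*

(d) *Let $\mathcal V$ be a nonprincipal ultrafilter on $\mathbb N$, and let $u=\lim_{k\to\mathcal V}a_k\in\beta G$. Then $(u,q)\in T$ and $\Phi_{(u,q)}(\omega)=\lim_{k\to\mathcal V}f_{2k}(\omega)$.*

*Proof.* (a) Let $(z,\lambda),(z',\lambda')\in T$, and let $U$ be basic. For $z$-almost all $g$ we have $g\lambda^{-1}\in U$. For such $g$, the set $(g,\lambda)^{-1}U$ is basic, so it contains $z'\lambda'^{-1}$. Thus $gz'\lambda'^{-1}\lambda^{-1}\in U$. Letting $g\to z$ gives $zz'(\lambda\lambda')^{-1}\in U$.

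For each fixed $g$, Lemma 3.1(b) with $\sigma=(g,\lambda)$ gives
$$f(gg'\lambda'^{-1}\lambda^{-1})=f(g\lambda^{-1})\circ f(g'\lambda'^{-1})$$
for $z'$-almost all $g'$. Evaluate at $\omega$ and let $g'\to z'$, using the continuity of $f(g\lambda^{-1})$. Then let $g\to z$.

(b) If $k\in\Delta$, then $q$-almost all $g$ commute with $k$. Hence
$$\Phi_{kq}(\omega)=\lim_{g\to q}f(kgk^{-1}q)(\omega)=\Phi_q(\omega).$$

Part (c) follows by taking limits. Part (d) follows from Lemma 3.1(c). ∎

## 4. Proof of Theorem B

Let $\Gamma$ be a countable subgroup of $H_q/Gq$, and let $\pi:E\to\Gamma$ be a compact extension. Apply Section 3 with $\Omega=E$ and $\Omega_\gamma=\pi^{-1}(\gamma)$. Let $f_n$ be left multiplication by any element of $\pi^{-1}(d(\sigma_n))$.

By Lemma 3.2(c), $\Phi_\lambda$ commutes with all right translations. It is therefore left multiplication by $s(\lambda)=\Phi_\lambda(1)$, and $\pi s(\lambda)=[\lambda]$. By Lemma 3.2(a) and (b), $s:\Lambda\to E$ is a homomorphism that is trivial on $Gq$. It induces a splitting of $\pi$.

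Lemma 2.2 now gives $\operatorname{hd}\Gamma\le1$. The group $H_q/Gq$ is the directed union of its countable subgroups, so the theorem follows. ∎

## 5. Proof of Theorem A

Let $q\in K(\beta G)$, and let $\Gamma$ and $\Lambda$ be as in Section 3. Choose an epimorphism $\pi:F\to\Gamma$, where $F$ is free of countably infinite rank. We show that $\pi$ splits.

We need a compact free $F$-space on which equivariant maps can bring any two points in different orbits close together. This is reminiscent of the proximal orbit dense flows of Furstenberg, Keynes and Shapiro [6]. Put
$$W=\big\{w\in\{0,1,2\}^{(F\setminus\{1\})\times F}:\ w(a,g)\ne w(a,ga)\text{ for all }a,g\big\}.$$
This space is nonempty, compact, metrizable and zero-dimensional. The formula $(we)(a,g)=w(a,eg)$ defines a right action of $F$. The action is free, since $(wa)(a,1)=w(a,a)\ne w(a,1)$ for $a\neq1$.

Let $\Omega=W\times\Gamma$ and $\Omega_\gamma=W\times\{\gamma\}$, with the free right action
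$$(w,\gamma)e=(we,\gamma\pi(e)).$$
Fix a compatible metric $\varrho$ on $\Omega_1$. Let $\mathcal E$ be the set of continuous $F$-equivariant self-maps of $\Omega$ of degree $1$.

**Lemma 5.1.** *If $\omega,\omega'\in\Omega_1$ lie in different $F$-orbits, then $\inf_{\phi\in\mathcal E}\varrho(\phi\omega,\phi\omega')=0$.*

*Proof.* Fix $w_0\in W$ and a finite set $P\subset F$. For each $a\in F\setminus\{1\}$, we construct a continuous map $c_a:\Omega\to\{0,1,2\}$ such that
$$c_a(\xi)\ne c_a(\xi a)\quad(\xi\in\Omega),\qquad c_a(\omega g)=c_a(\omega'g)\quad(g\in P).$$
We use greedy colouring, as in [13].

The points $\omega g$ and $\omega'g$, for $g\in P\cup Pa$, are all distinct. Choose clopen neighbourhoods $O$ of $\omega$ and $O'$ of $\omega'$ such that the corresponding sets $Og$ and $O'g$ are pairwise disjoint. For $g\in P$, give $(O\cup O')g$ the colour $w_0(a,g)$. If both $\xi$ and $\xi a$ have been coloured, their colours are $w_0(a,g)$ and $w_0(a,ga)$ for some $g$, and so they differ.

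Partition the rest of $\Omega$ into countably many clopen sets $R_j$ with $R_ja\cap R_j=\varnothing$. Treat these sets in turn. Give $\xi\in R_j$ the least colour not already assigned to $\xi a$ or $\xi a^{-1}$. The resulting map $c_a$ is locally constant and has the required properties.

Define $\psi:\Omega\to W$ by $\psi(\xi)(a,g)=c_a(\xi g)$. This map is continuous and equivariant. Hence the formula $\phi(\xi)=(\psi(\xi),\gamma)$, for $\xi\in\Omega_\gamma$, defines a member of $\mathcal E$. The points $\psi(\omega)$ and $\psi(\omega')$ agree at every coordinate $(a,g)$ with $g\in P$. Since $P$ was arbitrary, the lemma follows. ∎

The space of continuous self-maps of $\Omega_1$ is separable in the uniform metric. Choose a countable subset of $\mathcal E$ whose restrictions to $\Omega_1$ are dense among all restrictions of members of $\mathcal E$. List it as $\phi_1,\phi_2,\dots$, repeating each member infinitely often. Apply Section 3 with
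$$f_{2k}=\phi_k,\qquad f_{2k-1}(w,\gamma)=(w,d(\sigma_{2k-1})\gamma).$$
All these maps are $F$-equivariant, so every $\Phi_t$ is $F$-equivariant.

Let $X=\Phi_q(\Omega)$. Since $\Phi_q$ is idempotent, $X$ is its fixed-point set. It is nonempty and $F$-invariant.

**Lemma 5.2.** *$X$ is a single $F$-orbit.*

*Proof.* Suppose not. Every orbit meets $\Omega_1$, so there are $\omega,\omega'\in X\cap\Omega_1$ in different orbits. By Lemma 5.1, $\varrho(\phi_k\omega,\phi_k\omega')\to0$ along some nonprincipal ultrafilter on $\mathbb N$. Lemma 3.2(d) gives $u$ with $(u,q)\in T$ and
$$\Phi_{(u,q)}\omega=\Phi_{(u,q)}\omega'.\tag{3}$$

The set $C=\{z:(z,q)\in T\}$ is a closed subsemigroup of $\beta G$ containing $u$ and $q$. Its closed left ideal $Cuq$ contains an idempotent $p=vuq$, with $v\in C$. Since $q\in K(\beta G)$, we have $q\in(\beta G)p$, and so $qp=q$. Thus $(qv)uq=q$, and
$$\Phi_{(qv,q)}\Phi_{(u,q)}\Phi_q=\Phi_q.$$
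It follows that $\Phi_{(u,q)}$ is injective on $X$, contradicting (3). ∎

Fix $\omega_0\in X\cap\Omega_1$. For $\lambda\in\Lambda$, the point $\Phi_\lambda\omega_0=\Phi_q\Phi_\lambda\omega_0$ lies in $X$. Hence there is a unique $s(\lambda)\in F$ with
$$\Phi_\lambda\omega_0=\omega_0s(\lambda).$$
Comparing degrees gives $\pi s(\lambda)=[\lambda]$. Equivariance gives
$$\omega_0s(\lambda\mu)=\Phi_\lambda(\omega_0s(\mu))=\omega_0s(\lambda)s(\mu).$$
So $s$ is a homomorphism, and it is trivial on $\Delta q$ by Lemma 3.2(b). It induces a splitting of $\pi$. Therefore $\Gamma$ embeds in $F$ and is free by the Nielsen–Schreier theorem. ∎

## 6. Proof of Theorem C

If $L\le H_q$, take $A=L\cap Gq$ and apply Theorem B. This proves necessity.

Conversely, let $A$ be central in $L$, let $j:A\to G$ be an embedding, and suppose that $\Gamma=L/A$ satisfies $\operatorname{hd}\Gamma\le1$. We use new notation in this section. Put
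$$\Lambda=(L\times G)/\{(a,j(a)^{-1}):a\in A\}.$$
This countable group contains $L$. It also contains $G$ as a central subgroup, with $\Lambda/G=\Gamma$. It suffices to embed $\Lambda$ in $G^*$.

Let $\Lambda_\gamma$ be the coset of $G$ corresponding to $\gamma\in\Gamma$. Bars denote closure in $\beta\Lambda$. The set
$$\beta_0\Lambda=\bigcup_{\gamma\in\Gamma}\overline{\Lambda_\gamma}$$
is a semigroup with a natural homomorphism onto $\Gamma$. For $S\subset\beta_0\Lambda$, write $S_\gamma=S\cap\overline{\Lambda_\gamma}$.

Call a subsemigroup $S\subset\beta_0\Lambda$ *full* if every fibre $S_\gamma$ is nonempty and closed. The intersection of a chain of full semigroups is full. Hence every full semigroup contains a minimal one. Our aim is to construct a full semigroup whose fibre over $1$ is a single point.

### 6.1. Minimal full semigroups

Fix a minimal full semigroup $S$. Call $D\subset\Lambda$ *large* if it contains all but finitely many cosets $\Lambda_\gamma$ and $\overline D$ meets every $S_\gamma$.

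**Lemma 6.1.** *The semigroup $S$ contains a group that maps onto $\Gamma$. Moreover, if $D$ is large and $\delta\in\Gamma$, then*
$$\{x\in D\cap\Lambda_\delta: D\cap x^{-1}D\text{ is large}\}$$
*belongs to some ultrafilter in $S_\delta$.*

The proof adapts the $\tau$-topology and the derived group from the structure theory of minimal flows, due to Furstenberg, Ellis, Glasner and Shapiro; see [7].

*Proof.* **Step 1: a group acting minimally.** For $p\in S$, the semigroup $Sp$ is full, so $Sp=S$. Choose an idempotent $e\in S_1$. It is a right identity of $S$. Every element of the monoid $E=eS$ has a left inverse, so $E$ is a group. It maps onto $\Gamma$, with kernel $N=E_1$.

The group $N$ acts on $S_\gamma$ by right multiplication, and this action is minimal. Indeed, let $X\subset S_\gamma$ be nonempty, closed and $N$-invariant. Then $XE$ is a semigroup, since $ES\subset E$. Its fibres are the closed sets $Xh$, $h\in E$. Thus $XE=S$, and $X=S_\gamma$.

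**Step 2: a topology on $E$.** For $z\in\beta\Lambda$ and $B\subset\beta\Lambda$, put
$$z\circ B=\bigcap_{Q\in z}\overline{QB}.$$
This operation preserves finite unions in $B$, and it satisfies
$$z\overline B\subset z\circ B,\qquad (z\circ B)h\subset z\circ(Bh),\qquad z\circ(z'\circ B)\subset(zz')\circ B.\tag{4}$$
The first two inclusions follow from continuity. For the third, let $Q\in zz'$. For $z$-almost all $x$ we have $x^{-1}Q\in z'$, and then $x(z'\circ B)\subset\overline{QB}$.

By (4), $\operatorname{cl}B=E\cap(e\circ B)$ is the closure operator of a topology $\tau$ on $E$, and right translations are $\tau$-continuous. Left translations are also $\tau$-continuous, because for $h\in E$ and $B\subset E$,
$$h(e\circ B)\subset h\circ B\subset h\circ(h^{-1}\circ hB)\subset e\circ hB.$$

Each $E_\gamma$ is $\tau$-closed, since $G\in e$. The group $N$ is $\tau$-compact. To see this, let $(B_i)$ be $\tau$-closed subsets of $N$ with the finite intersection property. Choose $s\in\bigcap_i\overline{B_i}\subset S_1$. Then $es\in\bigcap_iB_i$ by (4).

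**Step 3: a compact Hausdorff quotient.** In this step all topological terms refer to $(N,\tau)$. Write $a\sim b$ if $a$ and $b$ have no disjoint neighbourhoods. This relation is symmetric and invariant under translations. The set
$$N'=\{a\in N:a\sim1\}=\bigcap\{\operatorname{cl}V: V\text{ open},\ 1\in V\}$$
is closed, is closed under inverses, and is invariant under conjugation by $E$.

Let $V$ be open, $v\in V$ and $a\in N'$. Then $va\sim v$, so $va\in\operatorname{cl}V$. By continuity, $(\operatorname{cl}V)N'\subset\operatorname{cl}V$. It follows that $N'$ is a subgroup. It also follows that $\operatorname{cl}V$ and its interior are unions of cosets of $N'$.

If $aN'\ne bN'$, there is an open $V\ni a$ with $b\notin\operatorname{cl}V$. The interior and the complement of $\operatorname{cl}V$ then separate the two cosets. Thus $N/N'$ is compact and Hausdorff, with separately continuous multiplication. By Ellis's theorem, it is a topological group. Hence $E/N'\to\Gamma$ is a compact extension.

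**Step 4: the quotient is trivial.** By Lemma 2.2, some subgroup $E'\le E$ maps onto $\Gamma$ and satisfies $E'\cap N=N'$. Put $S'=\overline{N'}E'\subset S$. Its fibres are the closed sets $\overline{N'}h$, $h\in E'$.

By (4), $e\overline{N'}\subset N'$, so $eS'\subset E'$. Therefore $S'S'=S'eS'\subset S'E'=S'$, and $S'$ is full. By minimality, $S'=S$. Hence $E=eS\subset E'$ and $N=N'$.

Thus any two nonempty $\tau$-open subsets of $N$ meet. Consequently no $E_\gamma$ is a finite union of proper $\tau$-closed subsets.

**Step 5: large sets.** Let $D$ be large, and put $B_\gamma=\overline D\cap E_\gamma$. By Step 1, finitely many right $N$-translates of $\overline D\cap S_\gamma$ cover $S_\gamma$. The corresponding translates of $B_\gamma$ cover $E_\gamma$. By Step 4, $B_\gamma$ is $\tau$-dense in $E_\gamma$. That is, $E_\gamma\subset e\circ B_\gamma$.

Choose $z\in B_\delta$. For every $\gamma$, (4) gives
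$$\varnothing\ne B_{\delta\gamma}\subset zE_\gamma\subset z\circ B_\gamma.$$
Since $\overline D$ is open, it meets $QB_\gamma$ for every $Q\in z$. Hence $xB_\gamma$ meets $\overline D$ for $z$-almost all $x$. For these $x$, the set $\overline{D\cap x^{-1}D}$ meets $S_\gamma$.

For all but finitely many $\gamma$, both $\Lambda_\gamma$ and $\Lambda_{\delta\gamma}$ lie in $D$. For such $\gamma$, we have $\Lambda_\gamma\subset D\cap x^{-1}D$ for every $x\in\Lambda_\delta$. Only finitely many conditions on $x$ remain, and each holds $z$-almost everywhere. Finally, $D\cap\Lambda_\delta\in z$. ∎

### 6.2. Deciding one set

For a sequence $\mathbf x=(x_n)$ in $\Lambda$ and a finite set $I\subset\mathbb N$, let $x_I$ be the product of the $x_i$, $i\in I$, in increasing order of indices. Put
$$\mathrm{FP}_m(\mathbf x)=\{x_I:\varnothing\ne I\subset[m,\infty)\},\qquad T(\mathbf x)=\beta_0\Lambda\cap\bigcap_m\overline{\mathrm{FP}_m(\mathbf x)}.$$
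The set $T(\mathbf x)$ is closed under multiplication. Indeed, if $y\in\mathrm{FP}_m(\mathbf x)$, then $y\,\mathrm{FP}_{m'}(\mathbf x)\subset\mathrm{FP}_m(\mathbf x)$ for all large $m'$.

**Lemma 6.2** ($\mathrm{MA}_{\rm ctble}$). *Let $T$ be a full semigroup that is an intersection of fewer than $\mathfrak c$ sets $T(\mathbf y)$, and let $J\subset G$. There is a sequence $\mathbf x$ such that $T\cap T(\mathbf x)$ is full and $T(\mathbf x)_1$ is contained in $\overline J$ or in $\overline{G\setminus J}$.*

*Proof.* We follow the pattern of the Galvin–Glazer proof of Hindman's theorem. Choose a minimal full semigroup $S\subset T$. Replacing $J$ by $G\setminus J$ if necessary, assume that $\overline J$ meets $S_1$. Then $D_1=J\cup(\Lambda\setminus G)$ is large with respect to $S$.

For a finite sequence $(x_1,\dots,x_n)$ in $\Lambda$, define $D_{i+1}=D_i\cap x_i^{-1}D_i$. Call the sequence *admissible* if $x_i\in D_i$ and $D_{i+1}$ is large for every $i\le n$. The admissible sequences, ordered by extension, form a countable poset.

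Write $T=\beta_0\Lambda\cap\bigcap_{R\in\mathcal R}\overline R$, where $\mathcal R$ is a family of fewer than $\mathfrak c$ subsets of $\Lambda$ closed under finite intersections. Let $R\in\mathcal R$ and $\gamma\in\Gamma$. The set $R$ belongs to every member of $S_\gamma$. By Lemma 6.1, every admissible sequence can therefore be extended by a term in $R\cap\Lambda_\gamma$.

So, for each $m$, the admissible sequences having a term of index at least $m$ in $R\cap\Lambda_\gamma$ form a dense set. A filter meeting all these dense sets gives an infinite sequence $\mathbf x$ for which every set $R\cap\Lambda_\gamma\cap\mathrm{FP}_m(\mathbf x)$ is nonempty. By compactness, $T\cap T(\mathbf x)$ is full.

Induction on $|I|$ gives $x_I\in D_{\min I}\subset D_1$ for nonempty $I$. Hence $T(\mathbf x)_1\subset\overline J$. ∎

### 6.3. The embedding

We begin with a sparse sequence whose products are uniquely readable. Enumerate $\Lambda=\{\lambda_1,\lambda_2,\dots\}$, and let $(\gamma_n)$ list every element of $\Gamma$ infinitely often. Since the cosets are infinite, we can recursively choose $x_n\in\Lambda_{\gamma_n}$ outside the finite set
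$$\{x_I^{-1}\lambda_i^{\pm1}x_{I'}: I,I'\subset[1,n),\ i\le n\},$$
where $x_\varnothing=1$.

Suppose that $\lambda_mx_I=x_{I'}$, with $I,I'$ finite subsets of $[m,\infty)$. Cancel final factors with the same index for as long as possible. If $I\ne I'$, the largest remaining index contradicts the choice above. So $I=I'$ and $\lambda_m=1$.

It follows that the full semigroup $T^0=T(\mathbf x)$ contains no principal ultrafilter, and that
$$\lambda T^0\cap T^0=\varnothing\qquad(\lambda\ne1).\tag{5}$$

We now use a transfinite recursion in the style of Hindman's construction of idempotents under the continuum hypothesis [8]. Enumerate the subsets of $G$ in order type $\mathfrak c$. Starting from $T^0$, apply Lemma 6.2 to each subset in turn, and take intersections at limit stages. The final intersection is a full semigroup $T\subset T^0$ in which all members of $T_1$ contain the same subsets of $G$. Thus $T_1=\{q\}$ for some $q\in G^*$.

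By Lemma 6.1, $T$ contains a group mapping onto $\Gamma$. The kernel lies in $T_1$, so it is trivial. We obtain a homomorphism $\gamma\mapsto t_\gamma\in T_\gamma$. Define
$$p_\lambda=\lambda^{-1}t_{\lambda G}\in G^*\qquad(\lambda\in\Lambda).$$
Since $G$ is central, every element of $\overline G=\beta G$ commutes with every element of $\Lambda$. Therefore
$$\lambda\mu\,p_\lambda p_\mu=(\lambda p_\lambda)(\mu p_\mu)=t_{\lambda\mu G}=\lambda\mu\,p_{\lambda\mu}.$$
So $\lambda\mapsto p_\lambda$ is a homomorphism. If $p_\lambda=q$, then $\lambda q\in\lambda T^0\cap T^0$, and (5) gives $\lambda=1$. Hence $\Lambda$ embeds in $G^*$. ∎

## 7. Proof of Corollary D

The set $\mathbb Z^*$ is the disjoint union of the left ideals $\mathbb N^*$ and $(-\mathbb N)^*$ of $\beta\mathbb Z$, and negation interchanges them. Each subgroup of $\mathbb Z^*$ lies in one of the two. Thus $\beta\mathbb N$ and $\mathbb Z^*$ have the same subgroups up to isomorphism. Also $K(\beta\mathbb N)=K(\beta\mathbb Z)\cap\beta\mathbb N$ [10, Theorem 1.65].

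For an idempotent $q\in K(\beta\mathbb N)$, the group $H_q$ contains a copy of $F_2$ [9]. This copy has trivial centre, so it meets $\mathbb Z+q$ trivially. Hence $H_q$ contains $\mathbb Z\times F_2$, and therefore every group listed in (1) and (3).

For the converses, let $L\le H_q$ and $A=L\cap(\mathbb Z+q)$. The subgroup $A$ is central, and it is trivial or infinite cyclic. If $L/A$ is free, then $L\cong A\times(L/A)$.

(1) If $q\in K(\beta\mathbb N)$ and $L$ is countable, then $L/A$ is free by Theorem A.

(2) Let $c$ be central in $H_q$. By Theorem A, the image of $\langle c,F_2\rangle$ in $H_q/(\mathbb Z+q)$ is a nonabelian free group. Its centre is trivial, so $c\in\mathbb Z+q$.

(3) If $L$ is finitely presented, so is $\Gamma=L/A$. The augmentation ideal of $\mathbb Z\Gamma$ is then a finitely presented module. It is flat by Theorem B, and hence projective. So $\Gamma$ is finitely generated and has cohomological dimension at most one. By Stallings's theorem [16], it is free.

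(4) This is Theorem C for $G=\mathbb Z$. The group $\mathbb Q$ is locally cyclic, so $\operatorname{hd}\mathbb Q\le1$. It is not among the groups in (1). ∎

**What remains open.** I do not know whether Theorem C holds in ZFC. It does show that ZFC cannot exclude any countable group permitted by Theorem B. It is conjectured that every group of homological dimension at most one is locally free, and this is known for groups satisfying the Atiyah conjecture [14]. None of the proofs above uses either conjecture.
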